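\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of a polynomial bound for\\ constant congestion brambles in directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Directed Grid Theorem implies that a directed graph of sufficiently large directed treewidth has a large bramble of constant congestion. Masa\v{r}\'{i}k, Pilipczuk, Rz\k{a}\.{z}ewski, and Sorge proved this consequence with a polynomial bound: directed treewidth $\Oh(k^{48}\log^{13}k)$ suffices for size $k$ and congestion~$8$.

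We give a short proof of a stronger statement: directed treewidth $\Oh(k^{35})$ suffices for size $k$ and congestion~$4$. The only results used without proof are Menger's theorem and the approximate duality between directed treewidth and brambles.
\end{abstract}

\section{Introduction}

By the Grid Minor Theorem of Robertson and Seymour~\cite{RS86}, large treewidth forces a large grid minor, and the dependence is known to be polynomial~\cite{CC16}. Its counterpart for directed treewidth~\cite{JRST01} was established by Kawarabayashi and Kreutzer~\cite{KK15} with a non-elementary bound, later reduced to an elementary one~\cite{HKMM24}. A polynomial bound, of degree about $2\cdot 10^7$, has recently been announced in a long manuscript~\cite{CILNS26}.

For routing paths with small congestion, a looser structure than a grid is enough~\cite{EMW17,LS24}. A \emph{bramble} in a directed graph is a family of strongly connected subgraphs, any two of which intersect or are joined by an arc in each direction. Its \emph{size} is the number of its members, its \emph{order} is the least number of vertices needed to meet all members, and its \emph{congestion} is the largest number of members sharing a vertex. Large directed treewidth gives a bramble of large order~\cite{Reed99}, but with no control on the congestion. Masa\v{r}\'{i}k, Pilipczuk, Rz\k{a}\.{z}ewski, and Sorge were the first to obtain constant congestion at a polynomial cost.

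\begin{theorem}[\cite{MPRS22}]\label{thm:old}
Directed treewidth at least $t(k)$, for some $t(k)=\Oh(k^{48}\log^{13}k)$, forces a bramble of size at least $k$ and congestion at most $8$.
\end{theorem}

Campos, Lopes, Nogueira, and Sau~\cite{CLNS26} reorganized the argument and lowered the congestion to $6$, $4$, and $2$, with bounds $\Oh(k^{66}\log^{18}k)$, $\Oh(k^{72}\log^{21}k)$, and $\Oh(k^{96}\log^{23}k)$, respectively. As they point out, their method does not improve the bound of Theorem~\ref{thm:old}. We prove the following strengthening of that theorem by a much shorter argument.

\begin{theorem}\label{thm:main}
There is a function $t(k)=\Oh(k^{35})$ such that, for all $k\geq 1$, every directed graph of directed treewidth at least $t(k)$ has a bramble of size at least $k$ and congestion at most $4$ whose members pairwise intersect.
\end{theorem}

We have preferred simplicity to a smaller exponent, and we do not recover the congestion~$2$ of~\cite{CLNS26}.

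Like the earlier proofs, ours follows the plan of Reed and Wood~\cite{RW12} for undirected graphs: fix many linkages, and either select disjoint paths from them or find two linkages that intersect densely. The second outcome is the difficult one in directed graphs, because paths are not strongly connected. In~\cite{MPRS22}, the Bowtie Lemma turns a dense pair of linkages into closed walks. These walks need not meet one another, so further rounds of density analysis follow.

Our main point is that \emph{one dense pair already gives the bramble}. Dependent random choice finds many paths in one linkage such that any three of them are met by many common paths of the other. A single threading lemma, applied once to each linkage, then produces the same configuration as in the sparse outcome. We need no untangling, no Partitioning or Bowtie Lemma, and no auxiliary matchings. The Kostochka--Thomason theorem and the Lov\'asz Local Lemma also disappear.

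Several ingredients come from earlier work. The starting structure, a well-linked set on a path, is that of Kawarabayashi and Kreutzer~\cite{KK15}. Threading a linkage along the permutation defined by a return linkage is from~\cite{MPRS22}. From~\cite{CLNS26} we take three ideas: threading with these two linkages alone, closing a path by a return route around a reserved middle part, and concatenating linkages into families of walks. Dependent random choice is a standard technique, surveyed by Fox and Sudakov~\cite{FS11}. The division into intervals in Lemma~\ref{lem:thread} is the moving-knife procedure of Dubins and Spanier~\cite{DS61}.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the known results that we need, with proofs of the two lemmas among them. Section~\ref{sec:tools} describes the target configuration and proves the threading lemma. Theorem~\ref{thm:main} is derived in Section~\ref{sec:main}.

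\section{Preliminaries}\label{sec:prelim}

\paragraph{Basics.}
We write $[k]=\{1,\dots,k\}$. Walks and paths are directed and may consist of a single vertex; ``disjoint'' means vertex-disjoint. A walk \emph{traverses} a triple $(L_1,L_2,L_3)$ of paths if it is a concatenation $W_0L_1W_1L_2W_2L_3W_3$ for some walks $W_0,\dots,W_3$. The three paths need not be distinct. An indexed family of walks or subgraphs has \emph{congestion at most $\alpha$} if, for every vertex, at most $\alpha$ indices have a member containing that vertex.

\paragraph{Linkages and brambles.}
For vertex sets $A,B$ of size $n$, a \emph{linkage} from $A$ to $B$ is a set of $n$ disjoint paths that start in $A$ and end in $B$. A set $X$ is \emph{$n$-well-linked} if there is a linkage from $A$ to $B$ whenever $A,B\subseteq X$ both have size $n$. Directed treewidth enters only through the following duality.

\begin{theorem}[Reed~\cite{Reed99}; see also~\cite{JRST01}]\label{thm:duality}
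There is a constant $c$ such that, for every integer $w\geq 1$, every directed graph of directed treewidth at least $cw$ has a bramble of order at least $w$.
\end{theorem}

The next lemma is a variant of the one that supplies the path systems used in~\cite{MPRS22}.

\begin{lemma}[{after Kawarabayashi and Kreutzer~\cite[Section~4]{KK15}}]\label{lem:path}
Let $N\geq n\geq 1$. If $G$ has a bramble $\BB$ of order at least $(N+1)(n+1)$, then some path of $G$ contains an $n$-well-linked set of size $N$.
\end{lemma}
\begin{proof}
Note that the vertices of any two members of $\BB$ together induce a strongly connected subgraph. Take a longest path $P$ that meets some $D\in\BB$ exactly in its last vertex. If $P$ missed some $D'\in\BB$, we could prolong it inside $V(D)\cup V(D')$ until it first reaches $D'$, contradicting maximality. So $P$ meets every member of $\BB$.

For a subpath $Q$ of $P$, let $\rho(Q)$ be the order of the bramble formed by the members of $\BB$ that meet $Q$. Then $\rho$ is subadditive, it is at most $1$ on single vertices, and $\rho(P)\geq(N+1)(n+1)$. Repeatedly cut off the shortest initial subpath with $\rho=n$, and then one more vertex. Each round lowers $\rho$ of the remainder by at most $n+1$. Hence $P$ begins with disjoint consecutive pieces
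\[
Q_0,\ x_1,\ Q_1,\ x_2,\ \dots,\ x_N,\ Q_N,
\]
where each $x_i$ is a vertex and $\rho(Q_i)=n$ for all $i$.

Let $A,B\subseteq\{x_1,\dots,x_N\}$ have size $n$, and let $S\subseteq V(G)$ have size less than $n$. One of the $n$ disjoint paths $x_iQ_i$ with $x_i\in A$ avoids $S$, and so does one of the $n$ disjoint paths $Q_{j-1}x_j$ with $x_j\in B$. As $\rho(Q_i)=\rho(Q_{j-1})>|S|$, each of $Q_i$ and $Q_{j-1}$ meets a member of $\BB$ that avoids $S$. Through these two members, $x_i$ reaches $x_j$ in $G-S$. By Menger's theorem there is a linkage from $A$ to $B$.
\end{proof}

\paragraph{Dense bipartite graphs.}
We use the following instance of a textbook lemma.

\begin{lemma}[{Dependent random choice; see~\cite[Lemma~2.1]{FS11}}]\label{lem:drc}
Let $\eps,m>0$, and consider a bipartite graph with sides $\RR$ and $\CC$ of size $n$ and with at least $\eps n^2$ edges. There is a set $\UU\subseteq\CC$ of size at least $\eps^4n-m^4/n$ in which any three vertices, not necessarily distinct, have at least $m$ common neighbors.
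\end{lemma}
\begin{proof}
Sample four vertices of $\RR$ uniformly and independently, and let $\UU_0$ be their common neighborhood. By convexity, $\mathbb{E}|\UU_0|=\sum_{v\in\CC}(\deg(v)/n)^4\geq\eps^4n$. Call a triple in $\CC^3$ \emph{bad} if it has fewer than $m$ common neighbors. A bad triple lies in $\UU_0$ with probability at most $(m/n)^4$, so the number $Z$ of bad triples in $\UU_0$ satisfies $\mathbb{E}Z\leq m^4/n$. Fix an outcome with $|\UU_0|-Z\geq\eps^4n-m^4/n$, and delete from $\UU_0$ one vertex of each of these triples.
\end{proof}

\section{Tools}\label{sec:tools}

\subsection{Extracting a bramble}

Both cases of the main proof end with the following configuration.

\begin{definition}[Hubs, ears]
A \emph{hub} is a walk together with a triple of paths that it traverses. These paths are called, in order, its \emph{entry}, \emph{core}, and \emph{exit}. Given hubs $H_1,\dots,H_k$ and $i,j\in[k]$, possibly equal, an \emph{$(i,j)$-ear} is a walk that starts on the exit of $H_i$, meets the core of $H_j$, and ends on the entry of $H_i$.
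\end{definition}

\begin{lemma}[Winning scenario]\label{lem:win}
Let $H_1,\dots,H_k$ be hubs of congestion at most $\alpha$. Let $(E_{i,j})_{i,j\in[k]}$ be a family of congestion at most $\beta$ in which $E_{i,j}$ is an $(i,j)$-ear. Then there are pairwise intersecting strongly connected subgraphs $G_1,\dots,G_k$ of congestion at most $\alpha+\beta$.
\end{lemma}
\begin{proof}
Extend $E_{i,j}$ to a closed walk by following $H_i$ from its entry, through its core, to its exit. Let $G_i$ be the union of these closed walks over all $j\in[k]$. Each of them contains the core of $H_i$, so $G_i$ is strongly connected and contains that core. Since $E_{i,j}$ meets the core of $H_j$, the subgraphs $G_i$ and $G_j$ intersect. Finally, every vertex of $G_i$ lies on $H_i$ or on some $E_{i,j}$, which gives the congestion bound.
\end{proof}

\subsection{Threading a linkage}

The next lemma will supply both the hubs and the ears in the dense case.

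\begin{lemma}[Threading lemma]\label{lem:thread}
Let $\LL$ be a linkage from $A$ to $B$, and suppose that there is also a linkage from $B$ to $A$. Let $\Ss_1,\dots,\Ss_r$ be subsets of $\LL$, not necessarily disjoint or distinct, each of size at least $5r$. Then there are walks $W_1,\dots,W_r$ of congestion at most $2$ such that each $W_s$ traverses a triple of paths from $\Ss_s$.
\end{lemma}
\begin{proof}
Fix a linkage from $B$ to $A$. For $L\in\LL$, let $L^+$ be $L$ followed by the path of this return linkage that starts where $L$ ends. The walks $L^+$ have congestion at most $2$. Each $L^+$ ends at the first vertex of a path $\pi(L)\in\LL$, and $\pi$ is a permutation of $\LL$. List $\LL$ one cycle of $\pi$ after another, writing each cycle as $L,\pi(L),\pi^2(L),\dots$

This list has disjoint intervals $I_1,\dots,I_r$ such that $I_s$ contains five members of $\Ss_s$. Indeed, take the shortest initial interval that contains five members of some $\Ss_s$, and call it $I_s$. Each of the other $r-1$ sets has at least $5(r-1)$ members after $I_s$, so we can continue by induction.

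It now suffices to build $W_s$ from walks $L^+$ with $L\in I_s$, since then no $L^+$ is used for two different indices $s$. Let $L_1,\dots,L_5$ be five members of $\Ss_s$ in $I_s$, in list order. Let $C$ be the cycle of $\pi$ containing $L_3$; it occupies an interval of the list. If $L_1\in C$, concatenate the walks $L^+$ for $L$ running from $L_1$ to $L_3$. The result traverses $(L_1,L_2,L_3)$. If $L_5\in C$, do the same from $L_3$ to $L_5$. Otherwise $C$ lies between $L_1$ and $L_5$, and hence inside $I_s$. Then the concatenation that goes three times around $C$, starting from $L_3$, traverses $(L_3,L_3,L_3)$.
\end{proof}

\section{Main proof}\label{sec:main}

\paragraph{Setup.}
Let $k\geq 2$, let $c$ be the constant of Theorem~\ref{thm:duality}, and put
\[
n=100k^{17},\qquad \eps=\frac{1}{2k^4},\qquad t=c\,(3kn+1)(n+1)=\Oh(k^{35}).
\]
Let $G$ have directed treewidth at least $t$. We find pairwise intersecting strongly connected subgraphs $G_1,\dots,G_k$ of congestion at most $4$. No subgraph occurs more than four times in such a family, so Theorem~\ref{thm:main} follows by using $4k$ in place of $k$ and discarding repetitions.

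By Theorem~\ref{thm:duality} and Lemma~\ref{lem:path}, some path $P$ contains an $n$-well-linked set $X$ of size $3kn$. Split $X$, in the order along $P$, into sets
\[
A_1,\ M_1,\ B_1,\ \dots,\ A_k,\ M_k,\ B_k
\]
of size $n$. For all $i,j\in[k]$, fix a linkage $\KK_{i,j}$ from $B_i$ to $M_j$ and a linkage $\LL_{i,j}$ from $M_j$ to $A_i$. Two of these $2k^2$ linkages form a \emph{dense pair} if at least $\eps n^2$ of the $n^2$ ways to choose one path from each give intersecting paths.

\paragraph{Case 1: there is no dense pair.}
Let $H_i$ be the shortest subpath of $P$ containing $A_i\cup M_i\cup B_i$. Its entry, core, and exit are the shortest subpaths containing $A_i$, $M_i$, and $B_i$, respectively. These $k$ hubs are disjoint.

Independently for each $(i,j)\in[k]^2$, choose a uniformly random vertex of $M_j$. Let $E_{i,j}$ be the path of $\KK_{i,j}$ ending at this vertex, followed by the path of $\LL_{i,j}$ starting at it. Then $E_{i,j}$ is an $(i,j)$-ear, and each of its two halves is uniformly distributed in its linkage. Ears with different indices are independent, so any two of them intersect with probability less than $4\eps$. Since $\binom{k^2}{2}\cdot 4\eps<1$, in some outcome all the ears are disjoint. Lemma~\ref{lem:win} gives the required subgraphs, with congestion at most $2$.

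\paragraph{Case 2: there is a dense pair.}
Call its linkages $\RR$ and $\CC$. Each of them joins two subsets of $X$ of size $n$, so each has a return linkage, as Lemma~\ref{lem:thread} requires. Apply Lemma~\ref{lem:drc} with $m=5k^2$ to the bipartite graph with sides $\RR$ and $\CC$ in which intersecting paths are adjacent. We obtain $\UU\subseteq\CC$ with
\[
|\UU|\ \geq\ \eps^4n-\frac{m^4}{n}\ =\ \frac{25}{4}\bigl(k-k^{-9}\bigr)\ \geq\ 5k
\]
such that, for any three paths of $\UU$, at least $5k^2$ paths of $\RR$ meet all three.

First apply Lemma~\ref{lem:thread} to $\CC$, with $r=k$ and with every set equal to $\UU$. This gives hubs $H_1,\dots,H_k$ of congestion at most $2$ whose entries, cores, and exits all belong to $\UU$.

For $i,j\in[k]$, let $\Ss_{i,j}$ consist of the paths of $\RR$ that meet the exit of $H_i$, the core of $H_j$, and the entry of $H_i$. By the choice of $\UU$ we have $|\Ss_{i,j}|\geq 5k^2$. Now apply Lemma~\ref{lem:thread} to $\RR$ and these $r=k^2$ sets. This gives walks $W_{i,j}$ of congestion at most $2$, where $W_{i,j}$ traverses a triple $(R_1,R_2,R_3)$ of paths from $\Ss_{i,j}$. Let $E_{i,j}$ be the part of $W_{i,j}$ from a vertex where $R_1$ meets the exit of $H_i$ to a vertex where $R_3$ meets the entry of $H_i$. It contains $R_2$, which meets the core of $H_j$, so it is an $(i,j)$-ear. Lemma~\ref{lem:win} gives the required subgraphs, with congestion at most $2+2=4$. This proves Theorem~\ref{thm:main}. \qed

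\begin{thebibliography}{99}

\bibitem{CILNS26}
V.~Campos, A.~Ibiapina, R.~Lopes, R.~Nogueira, and I.~Sau.
Toward a human-friendly proof of a polynomial bound for the Directed Grid Theorem.
arXiv:2611.34710, 2026.

\bibitem{CLNS26}
V.~A. Campos, R.~Lopes, R.~Nogueira, and I.~Sau.
Polynomial directed treewidth forces a large bramble with congestion two.
arXiv:2610.13270, 2026.

\bibitem{CC16}
C.~Chekuri and J.~Chuzhoy.
Polynomial bounds for the grid-minor theorem.
\emph{J. ACM}, 63(5), Article 40, 2016.

\bibitem{DS61}
L.~E. Dubins and E.~H. Spanier.
How to cut a cake fairly.
\emph{Amer. Math. Monthly}, 68(1):1--17, 1961.

\bibitem{EMW17}
K.~Edwards, I.~Muzi, and P.~Wollan.
Half-integral linkages in highly connected directed graphs.
In \emph{Proc. ESA 2017}. arXiv:1611.01004.

\bibitem{FS11}
J.~Fox and B.~Sudakov.
Dependent random choice.
\emph{Random Structures Algorithms}, 38(1--2):68--99, 2011.

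\bibitem{HKMM24}
M.~Hatzel, S.~Kreutzer, M.~G. Milani, and I.~Muzi.
Cycles of well-linked sets and an elementary bound for the Directed Grid Theorem.
In \emph{Proc. FOCS 2024}. arXiv:2404.19222.

\bibitem{JRST01}
T.~Johnson, N.~Robertson, P.~D. Seymour, and R.~Thomas.
Directed tree-width.
\emph{J. Combin. Theory Ser. B}, 82(1):138--154, 2001.

\bibitem{KK15}
K.~Kawarabayashi and S.~Kreutzer.
The Directed Grid Theorem.
In \emph{Proc. STOC 2015}, pages 655--664. Full version: arXiv:1411.5681.

\bibitem{LS24}
R.~Lopes and I.~Sau.
Constant congestion linkages in polynomially strong digraphs in polynomial time.
arXiv:2409.03873, 2024.

\bibitem{MPRS22}
T.~Masa\v{r}\'{i}k, M.~Pilipczuk, P.~Rz\k{a}\.{z}ewski, and M.~Sorge.
Constant congestion brambles in directed graphs.
\emph{SIAM J. Discrete Math.}, 36(2):922--938, 2022. arXiv:2103.08445.

\bibitem{Reed99}
B.~Reed.
Introducing directed tree width.
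\emph{Electron. Notes Discrete Math.}, 3:222--229, 1999.

\bibitem{RW12}
B.~A. Reed and D.~R. Wood.
Polynomial treewidth forces a large grid-like-minor.
\emph{European J. Combin.}, 33(3):374--379, 2012.

\bibitem{RS86}
N.~Robertson and P.~D. Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Combin. Theory Ser. B}, 41(1):92--114, 1986.

\end{thebibliography}
\end{document}
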